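# A short proof of Osin's characterization of acylindrically hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Osin's four definitions of an acylindrically hyperbolic group are equivalent, using only textbook facts about hyperbolic spaces. One construction gives both hard implications. It rests on two short lemmas: a covering lemma for chains of shadows, and a cocycle identity modulo 2 for separating cosets. The resulting Cayley graph comes with an explicit quasi-isometry to a tree.

## 1. Introduction

### The theorem

Actions are isometric. Hyperbolic spaces are geodesic with $\delta$-slim triangles, and need not be proper. Let a group $G$ act on a hyperbolic space $S$.

- The action is *acylindrical* if for every $\varepsilon>0$ there are $R,N$ such that, whenever $d(x,y)\ge R$, at most $N$ elements move both $x$ and $y$ by at most $\varepsilon$.
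- It is *non-elementary* if its limit set in $\partial S$ has more than two points.
- An element $g$ is *loxodromic* if $n\mapsto g^nx$ is a quasi-isometric embedding of $\mathbb Z$.
- An element $g$ is *WPD* if for all $x\in S$ and $\varepsilon>0$ there is $M\in\mathbb N$ such that only finitely many elements move both $x$ and $g^Mx$ by less than $\varepsilon$.

Let $H\le G$, and suppose $X\cup H$ generates $G$. A path in the Cayley graph $\Gamma(G,X\sqcup H)$ is *admissible* if it contains no $H$-labelled edge with both ends in $H$. For $h,k\in H$, let $\hat d(h,k)\in[0,\infty]$ be the least length of an admissible path from $h$ to $k$. The subgroup $H$ is *hyperbolically embedded*, written $H\hookrightarrow_h(G,X)$, if $\Gamma(G,X\sqcup H)$ is hyperbolic and $\hat d$-balls of finite radius are finite.

**Theorem A** (Osin [Osi, Theorem 1.2]). *For any group $G$, the following are equivalent.*

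- **(AH₁)** *$G$ has a generating set whose Cayley graph $\Gamma$ is hyperbolic, with $|\partial\Gamma|>2$ and with $G$ acting acylindrically on $\Gamma$.*
- **(AH₂)** *$G$ has a non-elementary acylindrical action on a hyperbolic space.*
- **(AH₃)** *$G$ is not virtually cyclic and acts on a hyperbolic space with a loxodromic WPD element.*
- **(AH₄)** *$G$ has a proper infinite hyperbolically embedded subgroup.*

### Previous proofs

The hard implications are (AH₃)⇒(AH₄) and (AH₄)⇒(AH₁). Dahmani, Guirardel and Osin [DGO] proved the first using the projection complexes of Bestvina, Bromberg and Fujiwara [BBF]. Osin proved the second using the separating cosets of [HO], the hyperbolicity criterion of [KR], and several results of [DGO], including a linear bound on isolated components of $n$-gons. Balasubramanya [Bal] showed that the Cayley graph can be taken to be a quasi-tree.

The simplest previous approach I know is that of Bestvina, Bromberg, Fujiwara and Sisto [BBFS]. They start from an exact form of the Behrstock inequality, order the large projections, analyse standard paths, and apply Manning's bottleneck criterion [Man]. For a hyperbolically embedded subgroup they obtain the exact inequality directly. In general, and in particular for a WPD element, they obtain it by two successive modifications of the projection distances, the second using maximal forcing sequences. Nairne [Nai] later found an explicit tree quasi-isometric to their complex.

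### What is new

The contribution of this paper is a simpler proof of all of Theorem A. It also yields Balasubramanya's quasi-tree. There are three simplifications.

1. A one-paragraph induction (Lemma 1) and an equivalence relation replace both modifications of the projection distances and the theory of forcing sequences.
2. A cocycle identity modulo 2 (Lemma 3) identifies the number of separating cosets, up to an error of 3, with distance in a tree of nested sets. This replaces the analysis of standard paths and every hyperbolicity criterion.
3. A single Cayley graph witnesses both (AH₁) and (AH₄), whichever of (AH₃) and (AH₄) is assumed. No intermediate complex is built.

Several ideas are borrowed. The axioms in §2 are a version of those of [BBF], and their relation to hyperbolic embeddings is known [DGO, FPS]. The aim of making projections agree exactly comes from [BBFS]. Lemma 3 is a symmetric version of the triangle lemmas of [HO] and [BBFS]. The generating set and the count in §3.3 follow [Osi] and [BBFS]. Lemma 5 is a variant of the quadrilateral lemma of [DGO] and [BBFS]. Lemma 6 is due in substance to Bestvina and Fujiwara [BF]; see also [DGO, §6.1]. Everything needed from these sources is proved here.

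### Facts used without proof

**(F1)** In a $\delta$-hyperbolic space, geodesic quadrilaterals are $2\delta$-slim. There is also $\delta'$ such that all points satisfy
$$d(z,w)+d(x,y)\le\max\{d(z,x)+d(w,y),\ d(z,y)+d(w,x)\}+\delta'.$$

**(F2)** A quasi-geodesic segment is at bounded Hausdorff distance from any geodesic with the same endpoints. The bound depends only on $\delta$ and the quasi-geodesic constants.

**(F3)** A quasi-isometry of geodesic spaces preserves hyperbolicity, and for hyperbolic spaces it induces a bijection of boundaries.

**(F4)** A non-elementary action on a hyperbolic space has a loxodromic element.

See [BH, Chapter III.H] and [Väi] for (F1)–(F3), and [Gro, §8.2] for (F4). The last is used only for the easy implication (AH₂)⇒(AH₃).

## 2. Projection systems

Let $H\le G$. The letters $A,B$ always denote left cosets of $H$.

**Definition.** A *projection system* for $H$ is a family of pseudometrics $d_A\colon G\times G\to[0,\infty]$, with $d_{fA}(fx,fy)=d_A(x,y)$ for all $f\in G$, together with a constant $\theta>0$, such that:

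- **(P1)** Every $x\in G$ is at $d_A$-distance $0$ from some point of $A$. Every $d_A$-ball of finite radius contains only finitely many points of $A$.
- **(P2)** For each pair $A\ne B$ there is a cover $G=V_{AB}\cup V_{BA}$, where $V_{AB}$ contains $A$ and has $d_B$-diameter at most $\theta$, and $V_{BA}$ contains $B$ and has $d_A$-diameter at most $\theta$.
- **(P3)** For all $x,y\in G$, only finitely many $A$ satisfy $d_A(x,y)>\theta$.

In the applications, $d_A(x,y)$ is the distance between the projections of $x$ and $y$ to $A$, and $V_{AB}$ is the set of points at least as close to $A$ as to $B$.

**Theorem B.** *Let $H$ be a proper infinite subgroup of $G$ with a projection system. Then there is a symmetric set $Y\subseteq G$ such that $H\hookrightarrow_h(G,Y)$, the graph $\Gamma(G,Y\sqcup H)$ is quasi-isometric to a tree with infinitely many ends, and $G$ acts acylindrically on this graph.*

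We prove Theorem B in §§2–3. In §4 we show that each of (AH₃) and (AH₄) provides such a subgroup.

### 2.1. Chains of shadows

Define the *shadow* of $B$ seen from $x$, at depth $t$, by
$$O_t(x,B)=B\cup\{z\in G: d_B(x,z)>t\}.$$
Suppose $A\ne B$ and $x\in V_{AB}$. A point $z$ with $d_B(x,z)>\theta$ lies outside $V_{AB}$, and $B\subseteq V_{BA}\setminus A$. Hence $O_\theta(x,B)\subseteq V_{BA}\setminus A$, and so
$$x\in V_{AB}\ \Longrightarrow\ O_\theta(x,B)\text{ misses }A\text{ and has }d_A\text{-diameter at most }\theta. \tag{1}$$

**Lemma 1.** *Fix $x\in G$ and cosets $B_1,\dots,B_n$. Put $O_i=O_{2\theta}(x,B_i)$ and $O_i^+=O_\theta(x,B_i)$. If $O_i$ meets $O_{i+1}$ for all $i<n$, then some $O_k^+$ contains $O_1\cup\dots\cup O_n$.*

*Proof.* The case $n=1$ is clear. For $n>1$, apply induction twice to choose $i<n$, and then $k>i$, with
$$O_1\cup\dots\cup O_{n-1}\subseteq O_i^+,\qquad O_{i+1}\cup\dots\cup O_n\subseteq O_k^+.$$
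It suffices to show that one of $O_i^+,O_k^+$ contains the other, so assume $B_i\neq B_k$. The set $O_k^+$ meets $O_i$, since it contains $O_{i+1}$. Likewise $O_i^+$ meets $O_k$, since it contains $O_{k-1}$. These two facts are symmetric in $i,k$, so we may assume $x\in V_{B_iB_k}$. Take $z\in O_k^+\cap O_i$. By (1), $z\notin B_i$, so $d_{B_i}(x,z)>2\theta$. By (1) again, every $w\in O_k^+$ has $d_{B_i}(z,w)\le\theta$, and hence $d_{B_i}(x,w)>\theta$. Thus $O_k^+\subseteq O_i^+$. ∎

Let $\sim_A$ be the smallest equivalence relation on $G$ such that, for each $B\ne A$, the set $\bigcap_{a\in A}O_{2\theta}(a,B)$ lies in one class. This definition is $G$-equivariant.

**Lemma 2.**

(a) *Every $\sim_A$-class has $d_A$-diameter at most $\theta$.*

(b) *Let $A\ne B$. If $x\in V_{AB}$, then $O_{3\theta}(x,B)$ lies in one $\sim_A$-class. This applies in particular if $d_A(x,b)>\theta$ for some $b\in B$.*

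*Proof.* (a) Fix $a\in A$. Two distinct equivalent points are joined by a chain of shadows $O_{2\theta}(a,B_i)$ with all $B_i\ne A$. By Lemma 1 both points lie in a single $O_\theta(a,B_k)$. Since $a\in V_{AB_k}$, (1) applies.

(b) We have $d_B(x,a)\le\theta$ for every $a\in A$, so $O_{3\theta}(x,B)\subseteq\bigcap_{a\in A}O_{2\theta}(a,B)$. For the last sentence, $d_A(x,b)>\theta$ excludes $x\in V_{BA}$. ∎

### 2.2. Separating cosets

Put
$$W(x,y)=\{A:\ d_A(x',y')>6\theta\text{ for all }x'\sim_Ax\text{ and }y'\sim_Ay\}.$$
By Lemma 2(a),
$$d_A(x,y)>8\theta\ \Longrightarrow\ A\in W(x,y)\ \Longrightarrow\ d_A(x,y)>6\theta. \tag{2}$$
The set $W(x,y)$ is finite by (P3). It is symmetric in $x,y$, and $W(fx,fy)=fW(x,y)$. Whether $A\in W(x,y)$ depends only on the $\sim_A$-classes of $x$ and $y$, and $A\notin W(x,y)$ if $x\sim_Ay$.

Write $\triangle$ for symmetric difference.

**Lemma 3.** *For all $x,y,z\in G$,*
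$$|W(x,y)\,\triangle\,W(y,z)\,\triangle\,W(z,x)|\le3.$$

*Proof.* Say that $A$ *branches at $x$* if
$$d_A(x,y)>3\theta,\qquad d_A(x,z)>3\theta,\qquad y\not\sim_Az.$$
Define branching at $y$ and at $z$ in the same way. At most one coset branches at $x$. Indeed, if $A\ne B$ both did, we could assume $x\in V_{AB}$, and Lemma 2(b) would give $y\sim_Az$. The same holds at $y$ and at $z$.

It remains to show that a coset $A$ lying in an odd number of the three sets branches somewhere. If it lies in all three, it branches at $x$. Suppose it lies in exactly one, say $W(x,y)$. Then $z\not\sim_Ax$ and $z\not\sim_Ay$. Since $d_A(x,y)>6\theta$, either $d_A(x,z)>3\theta$ or $d_A(y,z)>3\theta$. So $A$ branches at $x$ or at $y$. ∎

## 3. Proof of Theorem B

Let
$$Y=\{y\in G: W(1,y)=\varnothing\},\qquad \Gamma=\Gamma(G,Y\sqcup H).$$
The set $Y$ is symmetric. Let $d$ be the path metric of $\Gamma$.

**Lemma 4.** *The graph $\Gamma$ is connected, and for all $x,y\in G$,*
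$$\tfrac12\bigl(d(x,y)-1\bigr)\le|W(x,y)|\le4\,d(x,y).$$

*Proof.* We prove $d(x,y)\le2n+1$ by induction on $n=|W(x,y)|$. If $n=0$, then $x^{-1}y\in Y$. Otherwise choose $A\in W(x,y)$ and $p,q\in A$ with $d_A(x,p)=d_A(y,q)=0$.

Let $B\in W(x,p)$. Then $B\ne A$ and $d_B(x,p)>\theta$. By Lemma 2(b), the points $p,q,y\in O_{3\theta}(x,A)$ are $\sim_B$-equivalent. Therefore $B\in W(x,y)$ and $B\notin W(q,y)$. Together with the symmetric argument, this shows that $W(x,p)$ and $W(q,y)$ are disjoint subsets of $W(x,y)\setminus\{A\}$. Since $d(p,q)\le1$, induction gives
$$d(x,y)\le\bigl(2|W(x,p)|+1\bigr)+1+\bigl(2|W(q,y)|+1\bigr)\le2n+1.$$

For the other inequality, let $u,v$ be the ends of an edge. If it is a $Y$-edge, then $W(u,v)=\varnothing$. If it is an $H$-edge, then $W(u,v)\subseteq\{uH\}$ by (P2). So Lemma 3 gives $|W(x,v)|\le|W(x,u)|+4$. Apply this along a geodesic from $x$ to $y$. ∎

### 3.1. The tree

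Put $U_A=\{z\in G:A\in W(1,z)\}$. This set is a union of $\sim_A$-classes. It contains all but finitely many points of $A$, by (P1) and (2), while each class contains only finitely many. As $H$ is infinite, $U_A$ consists of infinitely many classes.

Given two distinct cosets, name them $A,B$ so that $1\in V_{AB}$. By Lemma 2(b), $U_B\subseteq O_{3\theta}(1,B)$ lies in one $\sim_A$-class. So $U_B$ is either disjoint from $U_A$ or properly contained in it.

Thus the sets $U_A$ are nonempty, distinct, and pairwise nested or disjoint. Each point lies in finitely many of them, and $1$ lies in none. Together with $G$, they therefore form the vertices of a tree $T$ with root $G$, in which each $U_A$ is joined to the smallest vertex properly containing it.

Let $\tau(z)$ be the smallest vertex containing $z$. The path from the root to $\tau(z)$ consists of all vertices containing $z$. Hence
$$d_T(\tau(y),\tau(z))=|W(1,y)\,\triangle\,W(1,z)|.$$
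By Lemma 3, this differs from $|W(y,z)|$ by at most 3. By Lemma 4, $\tau$ is a quasi-isometric embedding of $(G,d)$ into $T$.

*Every vertex is in the image of $\tau$.* We have $\tau(1)=G$. Take $z\in A\cap U_A$. If $z\in U_B$ with $B\ne A$, then $d_B(1,z)>\theta$. By Lemma 2(b), $U_A$ lies in the $\sim_B$-class of $z$, so $U_A\subseteq U_B$. Thus $\tau(z)=U_A$.

It follows that $\Gamma$ is quasi-isometric to $T$, and so is hyperbolic by (F3).

*The tree has infinitely many ends.* Given $A$, use (P1) to choose $a_1,a_2\in A$ such that $1,a_1,a_2$ have pairwise $d_A$-distances greater than $8\theta$. Since $H\ne G$, there is a point outside $A$. It is at $d_A$-distance $0$ from a point of $A$, and the stabilizer of $A$ is transitive on $A$. So there are $b_1,b_2\notin A$ with $d_A(a_i,b_i)=0$.

By Lemma 2(b), $U_{b_iH}$ lies in the $\sim_A$-class of $b_i$. These two classes are distinct and contained in $U_A$. Thus every $U_A$ contains two disjoint vertices of $T$, and so $T$ contains a subdivided infinite binary tree.

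### 3.2. The subgroup is hyperbolically embedded

The ends of a $Y$-edge are at $d_H$-distance at most $8\theta$, by (2). The ends of an $H$-edge in a coset other than $H$ are at $d_H$-distance at most $\theta$, by (P2). Hence $d_H\le8\theta\,\hat d$ on $H$. By (P1), $\hat d$-balls of finite radius are finite. So $H\hookrightarrow_h(G,Y)$.

### 3.3. Acylindricity

Let $K=|\{h\in H:d_H(1,h)\le\theta\}|$, which is finite by (P1). Given $A\ne B$, choose $b\in B$ and $a\in A$ with $d_A(a,b)=0$. If $f$ stabilizes both $A$ and $B$, then $fa\in A$ and
$$d_A(a,fa)=d_A(b,fb)\le\theta.$$
This leaves at most $K$ choices for $fa$, and hence for $f$. So at most $K$ elements carry a given ordered pair of distinct cosets to another given pair.

It suffices to check acylindricity on vertices. Given $\varepsilon>0$, choose an integer $e\ge\varepsilon+\delta'$, with $\delta'$ as in (F1) for $\Gamma$, and put $R=16e+17$. Let $d(x,y)\ge R$, and fix a vertex $z$ on a geodesic $[x,y]$ with $d(x,z)=R$. By Lemma 4,
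$$8e+8\le|W(x,z)|\le4R.$$

Suppose $f$ moves $x$ and $y$ by at most $\varepsilon$. Then $d(fz,x)\le d(z,x)+\varepsilon$ and $d(fz,y)\le d(z,y)+\varepsilon$, so (F1) with $w=fz$ gives $d(z,fz)\le e$. Applying Lemma 3 twice, and then Lemma 4, we get
$$|W(fx,fz)\,\triangle\,W(x,z)|\le|W(x,fx)|+|W(z,fz)|+6\le8e+6.$$
Since $W(fx,fz)=fW(x,z)$, the element $f$ carries two distinct members of $W(x,z)$ into $W(x,z)$. There are at most $K(4R)^4$ such elements. This proves Theorem B. ∎

## 4. Two sources of projection systems

In both cases we use a left-invariant pseudometric $\rho$ on $H$ and a nearest-point map $\pi\colon G\to H$. We choose $\pi$ on one representative of each right coset $Hx$ and extend it by $\pi(hx)=h\pi(x)$. Then
$$d_{aH}(x,y)=\rho\bigl(\pi(a^{-1}x),\pi(a^{-1}y)\bigr) \tag{3}$$
is a well-defined equivariant family of pseudometrics.

### 4.1. A hyperbolically embedded subgroup

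Let $H\hookrightarrow_h(G,X)$. We work in $\Gamma(G,X\sqcup H)$, with metric $d$ and a positive integer hyperbolicity constant $\delta$. In (3), take $\rho=\hat d$ and let $\pi(x)$ be a point of $H$ nearest to $x$. Then (P1) is immediate. Put $r=4\delta+2$ and $C=8r+1$.

**Lemma 5.** *If an admissible geodesic $[x,y]$ joins $x,y\in G$, then $d_H(x,y)\le C$.*

*Proof.* Suppose first that all vertices of $[x,y]$ are at distance at least $r$ from $H$. Let $p=\pi(x)$ and $q=\pi(y)$, so $d(p,q)\le1$. Let $u\in[p,x]$ be the vertex with $d(u,p)=d(u,H)=2\delta+1$. By (F1), $u$ is within $2\delta$ of a vertex $v$ of $[x,y]\cup[y,q]\cup[q,p]$. Then $1\le d(v,H)\le4\delta+1$, which forces $v\in[y,q]$ and $d(v,q)\le4\delta+1$. The path $[p,u]\cup[u,v]\cup[v,q]$ passes through $u\notin H$ and meets $H$ only at its ends, so it is admissible. Thus $d_H(x,y)\le8\delta+2\le2r$.

Otherwise, let $x',y'$ be the first and last vertices of $[x,y]$ at distance at most $r$ from $H$. Each of $[x,x']$ and $[y',y]$ is trivial or falls under the first case. Also $d(x',y')\le2r+1$. So the path that goes geodesically from $\pi(x')$ to $x'$, along $[x,y]$ to $y'$, and geodesically to $\pi(y')$ is admissible of length at most $4r+1$. Hence $d_H(x,y)\le2r+(4r+1)+2r=C$. ∎

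By translation, $d_B(x,y)\le C$ whenever some geodesic $[x,y]$ misses $B$. A geodesic meets only finitely many cosets, so (P3) holds with $\theta=3C$.

For (P2), let $V_{AB}=\{x\in G:d(x,A)\le d(x,B)\}$. A shortest path from $x\in V_{AB}$ to $A$ misses $B$. So does an edge joining two points of $A$. Hence $V_{AB}$ has $d_B$-diameter at most $3C$, and we have a projection system for $H$.

### 4.2. A loxodromic WPD element

Let $G$ act on a $\delta$-hyperbolic space $(S,d)$ with a loxodromic WPD element $g$. Fix $o\in S$, and put $o_n=g^no$ and $L=\{o_n:n\in\mathbb Z\}$. Define the subgroup
$$H=\{f\in G: fL\text{ is at finite Hausdorff distance from }L\}.$$
Write $N_r$ for closed $r$-neighbourhoods.

By (F2), there is $\sigma$ such that $\{o_i,\dots,o_k\}$ and any geodesic $[o_i,o_k]$ are at Hausdorff distance at most $\sigma$. Put $\kappa=2\delta+2\sigma$. For $i\le j\le k$,
$$fo_i,\ fo_k\in N_r(L)\ \Longrightarrow\ fo_j\in N_{r+\kappa}(L). \tag{4}$$
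Indeed, by (F1), $fo_j$ is within $\sigma+2\delta$ either of a geodesic with ends in $L$, or of a segment of length at most $r$ joining $fo_i$ or $fo_k$ to $L$. The second alternative is impossible when $j-i$ and $k-j$ are large, and then $fo_j\in N_\kappa(L)$. Applying this to $f\in H$ gives
$$L\subseteq Ho\subseteq N_\kappa(L). \tag{5}$$

**Lemma 6.** *The subgroup $\langle g\rangle$ has finite index in $H$. For each $r$, the diameters of $fL\cap N_r(L)$ are uniformly bounded over $f\notin H$.*

*Proof.* We may assume $r\ge\kappa$. Consider the decreasing sequence of sets
$$F_n=\{f\in G: d(fo,o)\le r\text{ and }fo_k\in N_r(L)\text{ for some }k\ge n\}.$$
Let $M$ be given by WPD for the point $o$ and $\varepsilon=2(r+\kappa)+1$. If $f\in F_M$, then by (4), $fo_M$ is within $r+\kappa$ of some $o_j$. Since $d(o,o_j)\le d(o,o_M)+2r+\kappa$, only finitely many $j$ occur. If $f,f'$ share the same $j$, then $f^{-1}f'$ moves both $o$ and $o_M$ by less than $\varepsilon$. So $F_M$ is finite. Consequently $F=\bigcap_mF_m$ is finite and equals $F_n$ for some $n$.

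We claim that $F\subseteq H$. Let $f\in F$. For infinitely many $k>0$ there is $j$ with $d(fo_k,o_j)\le r$, and each of the resulting elements $g^{-j}fg^k$ lies in $F$. Two of them coincide, so $fg^sf^{-1}=g^t$ with $s\neq0$, and hence $t\ne0$. The set $f\langle g^s\rangle o=\langle g^t\rangle fo$ is at finite Hausdorff distance from both $fL$ and $L$. Thus $f\in H$.

By (5), every $h\in H$ satisfies $g^{-j}h\in F$ for some $j$. So $H=\langle g\rangle F$, which proves the first assertion. If $fo_i,fo_k\in N_r(L)$ and $k-i\ge n$, then $g^{-j}fg^i\in F_n\subseteq H$ for some $j$, so $f\in H$. This proves the second. ∎

By (5), (F1) and Lemma 6, the sets $Ao\subseteq S$ have the following properties.

- **(i)** A ball in $S$ contains $ao$ for only finitely many $a\in A$.
- **(ii)** A geodesic with ends in $Ao$ lies in $N_{2\kappa}(Ao)$.
- **(iii)** For each $r$ there is $D(r)$ such that $\operatorname{diam}(Ao\cap N_r(Bo))\le D(r)$ for all $A\neq B$.

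In (3), take $\rho(h,k)=d(ho,ko)$, and let $\pi(x)o$ be a point of $Ho$ nearest to $xo$. By (i), such a point exists and (P1) holds. Thus $d_A(x,y)=d(p,q)$, where $p,q$ are the chosen nearest-point projections of $xo,yo$ to $Ao$.

Put $t=4\delta+2\kappa+1$ and $c=2t$. We need the standard observation that
$$d(p,q)>c\ \Longrightarrow\ \text{every geodesic }[xo,yo]\text{ passes within }c\text{ of both }p\text{ and }q. \tag{6}$$
To prove it, take $u\in[p,q]$ with $d(u,p)=t$, so that $d(u,q)>t$. If $u$ were within $2\delta$ of some $v\in[p,xo]$, then (ii) would give $d(v,p)=d(v,Ao)\le2\delta+2\kappa$, and so $d(u,p)<t$. For the same reason, $u$ is not within $2\delta$ of $[q,yo]$. By (F1), $u$ is within $2\delta$ of $[xo,yo]$. This proves (6) for $p$, and the case of $q$ is symmetric.

Set $D=\max\{c,D(2c+1)\}$ and $\theta=6c+D$.

*Proof of (P2).* Let $V_{AB}=\{x\in G:d(xo,Ao)\le d(xo,Bo)\}$. If $a,a'\in A$ and $d_B(a,a')>c$, then (6) and (ii) place both projections in $Bo\cap N_{c+2\kappa}(Ao)$. So $A$ has $d_B$-diameter at most $D$.

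Now let $x\in V_{AB}$, and choose $a\in A$ with $ao$ nearest to $xo$. Since $d(xo,Bo)\ge d(xo,ao)$, every point of $[xo,ao]$ within $c$ of $Bo$ is within $c$ of the endpoint $ao$. Two such points are therefore at most $c$ apart, and (6) gives $d_B(x,a)\le3c$. Hence $V_{AB}$ has $d_B$-diameter at most $6c+D=\theta$.

*Proof of (P3).* Fix a geodesic $[xo,yo]$. If $d_A(x,y)>\theta$, then by (6) the two projections to $Ao$ lie within $c$ of points $u_A,v_A$ of this geodesic. If there were infinitely many such cosets, compactness would give two of them, $A\ne B$, with $d(u_A,u_B)\le1$ and $d(v_A,v_B)\le1$. Both projections to $Ao$ would then lie in $N_{2c+1}(Bo)$. This gives $d_A(x,y)\le D$, a contradiction.

So the infinite virtually cyclic subgroup $H$ has a projection system.

## 5. Proof of Theorem A

**(AH₁)⇒(AH₂).** The group is transitive on the vertices of its Cayley graph, so its limit set is the whole boundary.

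**(AH₂)⇒(AH₃).** By (F4) there is a loxodromic element $g$. It is WPD by acylindricity, since $d(x,g^Mx)\to\infty$ as $M\to\infty$. If $G$ were virtually cyclic, then $\langle g\rangle$ would have finite index and the limit set would have two points.

**Each of (AH₃) and (AH₄) implies both (AH₁) and (AH₄).** Under (AH₄), §4.1 gives a proper infinite subgroup $H$ with a projection system. Under (AH₃), §4.2 does the same; here $H$ is proper because $G$ is not virtually cyclic.

Theorem B now gives $H\hookrightarrow_h(G,Y)$, which is (AH₄). The Cayley graph $\Gamma(G,Y\cup H)$ induces the same metric on $G$ as $\Gamma(G,Y\sqcup H)$. By Theorem B and (F3), it is hyperbolic with infinite boundary, and $G$ acts on it acylindrically. This is (AH₁). ∎
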